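\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{Val}}
\newcommand{\nand}{\textsf{Nand}}
\newcommand{\zs}{\mathrm{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A Direct Proof of Additive Sparsification of CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive sparsifier approximates a hypergraph by an unweighted subhypergraph
of linear size. Bansal, Svensson and Trevisan~[FOCS'19] constructed such
sparsifiers for cuts. Pelleg and \v{Z}ivn\'y~[ESA'21] proved that they exist for
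every Boolean Constraint Satisfaction Problem (CSP) of fixed arity, by a
linear-algebraic reduction to the theorem for cuts.

We give a short proof of the result of Pelleg and \v{Z}ivn\'y that uses neither
the reduction nor the theorem for cuts. The only fact taken without proof is
Hoeffding's inequality. For every predicate of arity $k$ on $n$ variables and
every error $\eps$, we obtain a sparsifier with
$O\left(\frac nk\eps^{-2}\log\frac{2k}{\eps}\right)$ constraints, where the hidden
constant is absolute. This is the bound known for cuts. All-but-one
sparsification of non-Boolean predicates follows by an encoding.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A sparsifier of a graph is a subgraph with few edges that can stand in for the
graph in some family of measurements. Bencz\'ur and Karger~\cite{BK96} showed
that $O(n\eps^{-2}\log n)$ suitably weighted edges preserve all cuts of an
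$n$-vertex graph up to a factor of $1\pm\eps$. Batson, Spielman and
Srivastava~\cite{BSS12} removed the logarithm.

The size of a cut is the number of edges on which a Boolean assignment satisfies
the predicate $x\ne y$. Allowing any $k$-ary predicate $P$, applied to the
hyperedges of a $k$-uniform hypergraph, gives the \emph{constraint satisfaction
problem} CSP($P$). Filtser and Krauthgamer~\cite{FK17} and Butti and
\v{Z}ivn\'y~\cite{BZ20} determined which binary predicates can be sparsified
with multiplicative error. Some cannot.

Bansal, Svensson and Trevisan~\cite{BST19} studied a notion, suggested by Oveis
Gharan, in which all retained hyperedges get the same weight. In exchange, the
cut of a set $S$ may be off by an additive term $\eps(d_G|S|+\vol_G(S))$, where
$d_G$ is the average degree and $\vol_G(S)$ is the sum of the degrees in $S$. They
proved that linearly many hyperedges suffice. Pelleg and
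\v{Z}ivn\'y~\cite{PZ} then showed that the same is true for \emph{every} Boolean
predicate of fixed arity, with $O\left(n\eps^{-2}\log\frac1\eps\right)$
hyperedges.

\paragraph{Motivation}
The known proof of this theorem has two layers. The first is the theorem for
cuts, which rests on a reduction to bounded degree and on repeated applications
of the Lov\'asz Local Lemma. The second passes to a $k$-partite cover and
expresses $P$ as a linear combination of predicates that come from cuts. The
coefficients are verified by a case analysis for even $k$, and odd $k$ needs a
further reduction. Since the conclusion holds for all predicates, it is natural
to look for one argument that treats them all alike.

\subsection{Contributions}

\paragraph{Boolean predicates}
We give such an argument in Section~\ref{sec:main}. After complementing $P$ if
necessary, we have $P(1,\ldots,1)=0$. A hyperedge then contributes to the value
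of an assignment only if it meets the set of vertices assigned $0$. This is the
only property of $P$ that we use. It allows us to discard about half of the
hyperedges at a small cost (Lemma~\ref{lem:halving}). When the step is repeated,
the costs form a geometric series (Proposition~\ref{prp:iterate}).

The result, Theorem~\ref{thm:main}, contains the main theorem of~\cite{PZ}. It
also avoids the factor exponential in $k$ that the reduction to cuts incurs.

\paragraph{Non-Boolean predicates}
In Section~\ref{sec:non-Boolean} we deduce the all-but-one sparsification theorem
of~\cite{PZ} by writing each domain value as a block of bits. The dependence on
the domain size $q$ is $O(q^2\log q)$ for every arity, compared with a factor of
$q^{2k}$ in~\cite{PZ}.

\paragraph{Comparison to previous work}
The plan of halving repeatedly is that of Bansal et al.~\cite{BST19}. The idea
that only connected sets need to be controlled goes back to Frieze and
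Molloy~\cite{FM99} and Bilu and Linial~\cite{BL06}. Complementing the predicate
is a step in~\cite{PZ}. Our main observation is that this plan works for an
arbitrary predicate as it does for cuts, so the whole second layer can be
dropped.

We also shorten the first layer. We work throughout with the error term
$d|S|+\vol(S)$, so no reduction to bounded degree is needed. In place of
enumerating connected sets by size, we weight them by their probabilities in a
percolation process, as in the classical bound on lattice
animals~\cite[Chapter~5]{Kesten82}. With these weights, the induction behind the
Local Lemma~\cite{EL75} takes a few lines, and we give it in full. Running that
induction one vertex at a time is in the style of Rosenfeld~\cite{Rosenfeld20}
and of Wanless and Wood~\cite{WW22}.

Like the main theorem of~\cite{PZ}, our theorem asserts existence. The proof
does not by itself give the polynomial-time algorithm of~\cite{BST19}; see,
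however, Remark~\ref{rem:cuts}.

\paragraph{Related work}
For graphs, \cite{BST19} also gives a spectral form of additive sparsification.
In the multiplicative setting, Brakensiek and Guruswami~\cite{BG24} determined
the optimal sparsifier size for every predicate, up to polylogarithmic factors,
in terms of its non-redundancy.

\section{Preliminaries}
\label{sec:prelims}

We write $[k]=\{0,\ldots,k-1\}$. In a \emph{$k$-uniform hypergraph} $G=(V,E)$,
each hyperedge is an ordered tuple of $k$ distinct vertices. Parallel hyperedges
are allowed, and repeated vertices are dealt with in
Remark~\ref{rem:conventions}. A \emph{subhypergraph} has the same vertices and
some of the hyperedges. We put $n=|V|$ and assume that the hypergraph to be
sparsified has at least one hyperedge.

The \emph{degree} $\deg_G(v)$ is the number of hyperedges containing $v$. The
\emph{volume} of $S\subseteq V$ is $\vol_G(S)=\sum_{v\in S}\deg_G(v)$, and the
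average degree is $d_G=k|E|/n$.

\begin{definition}
For a predicate $P:D^k\to\{0,1\}$, the \emph{value} of an assignment $a:V\to D$
is
\[\val_{G,P}(a)=\sum_{(v_0,\ldots,v_{k-1})\in E}P(a(v_0),\ldots,a(v_{k-1})).\]
\end{definition}

\begin{definition}[\cite{BST19,PZ}]
\label{def:sparsifier}
Let $P:\{0,1\}^k\to\{0,1\}$. A subhypergraph $G_\eps=(V,E_\eps)$ of $G$ with
$E_\eps\ne\emptyset$ is a \emph{$P$-sparsifier with error $\eps$} if every
$a:V\to\{0,1\}$, with zero set $\zs_a=a^{-1}(0)$, satisfies
\begin{equation}
\label{eq:sparsifier}
\left|\frac{|E|}{|E_\eps|}\val_{G_\eps,P}(a)-\val_{G,P}(a)\right|
\le\eps\bigl(d_G|\zs_a|+\vol_G(\zs_a)\bigr).
\end{equation}
\end{definition}

We use Hoeffding's inequality~\cite{Hoeffding63} in the following form. If
$\ell,\lambda>0$ and $X$ is a sum of at most $\ell$ independent uniform $\pm1$
variables, then
\begin{equation}
\label{eq:hoeffding}
\Pr(|X|>\lambda)\le 2\exp\left(-\frac{\lambda^2}{2\ell}\right).
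\end{equation}

Two vertices of a hypergraph are \emph{adjacent} if some hyperedge contains both.
A non-empty set $S$ of vertices is \emph{connected} if the adjacency graph
induced on $S$ is connected. The set $N(S)$ consists of $S$ and all vertices
adjacent to a vertex of $S$.

\begin{lemma}
\label{lem:animals}
For every vertex $v$ of a hypergraph and every $0<y<1$,
\[\sum_{\text{connected }S\ni v}y^{|S|}(1-y)^{|N(S)|}\le y.\]
\end{lemma}

\begin{proof}
Mark each vertex independently with probability $y$. A connected set $S$ is a
component of the marked vertices if $S$ is entirely marked and $N(S)\setminus S$
is entirely unmarked. This has probability at least $y^{|S|}(1-y)^{|N(S)|}$. For
different $S\ni v$ these events are disjoint, and each implies that $v$ is marked.
\end{proof}

\section{Sparsification of Boolean Predicates}
\label{sec:main}

\begin{theorem}[\textbf{Main}]
\label{thm:main}
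Let $G$ be a $k$-uniform hypergraph on $n$ vertices, let $\cP$ be a non-empty set
of $k$-ary Boolean predicates, and let $0<\eps\le1$. Then $G$ has a subhypergraph
with
\[O\left(\frac nk\,\eps^{-2}\log\frac{2k|\cP|}{\eps}\right)\]
hyperedges that is a $P$-sparsifier with error $\eps$ for every $P\in\cP$. The
hidden constant is absolute.
\end{theorem}

For constant $k$ we may take $\cP$ to be the set of all $2^{2^k}$ predicates. The
bound is then $O\left(n\eps^{-2}\log\frac1\eps\right)$ for $\eps\le\frac12$, and
for larger $\eps$ the sparsifier with error $\frac12$ has $O(n)$ hyperedges. This
is the main theorem of~\cite{PZ}, with one sparsifier serving all predicates.

Replacing $P$ by $1-P$ only changes the sign of the expression inside the
absolute value in~\eqref{eq:sparsifier}. We may therefore assume that
$P(1,\ldots,1)=0$ for all $P\in\cP$. At the cost of one extra predicate, we may
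also assume that $\cP$ contains $\nand$, which is $1$ on every tuple except
$(1,\ldots,1)$. We fix such a set $\cP$ and put $m=|\cP|$.

We identify an assignment with its zero set $S\subseteq V$. Accordingly, we write
$\val_{H,P}(S)$ for its value in a hypergraph $H$, and $P_e(S)\in\{0,1\}$ for the
contribution of a hyperedge $e$. For every $P\in\cP$,
\begin{equation}
\label{eq:local}
P_e(S)\text{ depends only on }S\cap e,\text{ and is }0\text{ if }S\cap e=\emptyset.
\end{equation}
The predicate $\nand$ is there to keep track of degrees, as
$\val_{H,\nand}(\{v\})=\deg_H(v)$. For a real number $d\ge2$, let
\[\eta(d)=\sqrt{\frac{2\ln(32kmd)}{d}}.\]

The first step removes about half of the hyperedges.

\begin{lemma}
\label{lem:halving}
Let $H$ be a $k$-uniform hypergraph on $V$ and let $d\ge2$. Then $H$ has a
subhypergraph $H'$ such that, for all $P\in\cP$ and $S\subseteq V$,
\[\left|2\val_{H',P}(S)-\val_{H,P}(S)\right|\le\eta(d)\bigl(d|S|+\vol_H(S)\bigr).\]
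\end{lemma}

\begin{proof}
Give the hyperedges of $H$ independent uniform signs $\sigma_e$, and let $H'$
consist of those with $\sigma_e=1$. Then
\[2\val_{H',P}(S)-\val_{H,P}(S)=\sum_e\sigma_eP_e(S).\]
Call $S$ \emph{bad} if the required inequality fails for $S$ and some $P\in\cP$.
The empty set is never bad. By~\eqref{eq:local}, whether $S$ is bad depends only
on the signs of the hyperedges meeting $S$.

An inclusion-minimal bad set is connected. Indeed, suppose that $S$ splits into
two non-empty parts and no hyperedge meets both. Then $\sum_e\sigma_eP_e(S)$ and
$d|S|+\vol_H(S)$ are both additive over the two parts, so if $S$ is bad then so
is one of the parts.

Put $y=1/(kd)\le\frac12$. For a non-empty $S$, let $s=|S|+\vol_H(S)/d$. Then
$s\ge|S|\ge1$ and $|N(S)|\le|S|+(k-1)\vol_H(S)\le s/y$. At most $ds$ hyperedges
meet $S$. So~\eqref{eq:hoeffding}, with $\ell=ds$ and $\lambda=\eta(d)ds$, gives
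\begin{equation}
\label{eq:bad}
\Pr(S\text{ is bad})\le2m(32kmd)^{-s}\le y^s16^{-s}\le y^{|S|}(1-y)^{2|N(S)|}.
\end{equation}
The last step uses $s\ge|S|$, $s\ge y|N(S)|$, and $4^{-y}\le1-y$ for
$0\le y\le\frac12$.

For $U\subseteq V$, let $p(U)$ be the probability that no subset of $U$ is bad.

\medskip
\noindent\textbf{Claim}: If $v\notin U$ then $p(U\cup\{v\})\ge(1-y)p(U)$.

\smallskip
\emph{Proof of the claim}.\quad
We use induction on $|U|$. For any $S$, adding the vertices of $U\cap N(S)$ to
$U\setminus N(S)$ one at a time shows, by the induction hypothesis, that
\begin{equation}
\label{eq:ih}
(1-y)^{|N(S)|}\,p(U\setminus N(S))\le p(U).
\end{equation}
Suppose that $U\cup\{v\}$ has a bad subset but $U$ does not. A minimal such subset
$S$ is connected and contains $v$. Thus, for some connected $S\ni v$, the set $S$
is bad and $U\setminus N(S)$ has no bad subset. For a fixed $S$ these two events
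are independent, because no hyperedge meets both $S$ and $U\setminus N(S)$.
Summing over connected $S\ni v$, we get
\begin{align*}
p(U)-p(U\cup\{v\})
&\le\sum_S\Pr(S\text{ is bad})\,p(U\setminus N(S))\\
&\le\sum_Sy^{|S|}(1-y)^{|N(S)|}\,p(U)\ \le\ y\,p(U),
\end{align*}
by~\eqref{eq:bad}, \eqref{eq:ih} and Lemma~\ref{lem:animals}. This proves the
claim.

\medskip
Since $p(\emptyset)=1$, the claim gives $p(V)\ge(1-y)^{|V|}>0$. Hence some choice
of signs leaves no set bad.
\end{proof}

The second step repeats the first. From now on we abbreviate the error term of
$G$ to
\[w(S)=d_G|S|+\vol_G(S)=\sum_{v\in S}w(\{v\}).\]

\begin{proposition}
\label{prp:iterate}
Let $t\ge0$ be an integer such that $d=d_G/2^t$ satisfies $d\ge2$ and
$8\eta(d)\le1$. Then $G$ has a subhypergraph $G_t$ such that, for all $P\in\cP$
and $S\subseteq V$,
\begin{equation}
\label{eq:iterate}
\left|2^t\val_{G_t,P}(S)-\val_{G,P}(S)\right|\le8\eta(d)\,w(S).
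\end{equation}
\end{proposition}

\begin{proof}
We use induction on $t$, starting from $G_0=G$. Let $t\ge1$. As $32kmd\ge2^6$, we
have $\eta(2d)^2\le\frac7{12}\eta(d)^2$, and so $\eta(2d)\le\frac45\eta(d)$. The
induction hypothesis therefore applies, and gives $G_{t-1}$ with error at most
$8\eta(2d)w(S)\le w(S)$.

Apply this bound to $\nand$ and each singleton $\{v\}\subseteq S$, and add up. We
get $2^{t-1}\vol_{G_{t-1}}(S)\le\vol_G(S)+w(S)$. Since $2^{t-1}\cdot2d=d_G$, it
follows that
\[2^{t-1}\bigl(2d|S|+\vol_{G_{t-1}}(S)\bigr)\le2w(S).\]
Let $G_t$ be given by Lemma~\ref{lem:halving} for $G_{t-1}$ and the parameter $2d$.
Multiplying the inequality of that lemma by $2^{t-1}$ gives
\[\left|2^t\val_{G_t,P}(S)-2^{t-1}\val_{G_{t-1},P}(S)\right|\le2\eta(2d)\,w(S).\]
The total error is at most $(8+2)\eta(2d)w(S)\le8\eta(d)w(S)$.
\end{proof}

It remains to choose $t$ and to replace the factor $2^t$ by the ratio of the
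numbers of hyperedges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\eps/5$ and $d_0=C\eps^{-2}\ln(2km/\eps)$, where $C$ is an absolute
constant so large that $d_0\ge2$ and $8\eta(d)\le\delta$ for all
$d\ge d_0$.\footnote{The function $\eta$ is decreasing on $[2,\infty)$, and
$\ln(32kmd_0)\le\ln(16C)+3\ln(2km/\eps)$. Hence
$\eta(d_0)^2\le2\eps^2(\log_2(16C)+3)/C$, and $C=2^{17}$ suffices.}
We find a sparsifier with at most $3nd_0/k$ hyperedges.

If $d_G<d_0$ then $G$ itself will do. Otherwise, choose $t\ge0$ with
$d_0\le d_G/2^t<2d_0$, and take $G_t=(V,E_t)$ from Proposition~\ref{prp:iterate}.
The right-hand side of~\eqref{eq:iterate} is then at most $\delta w(S)$.
Summing~\eqref{eq:iterate} for $\nand$ over all singletons gives
\[\bigl|2^tk|E_t|-k|E|\bigr|\le\delta w(V)=2\delta k|E|.\]
So $\rho=2^t|E_t|/|E|$ satisfies $|\rho-1|\le2\delta\le\frac25$. In particular,
$E_t$ is non-empty and
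\[|E_t|=\rho\cdot\frac nk\cdot\frac{d_G}{2^t}\le\frac{3nd_0}{k}.\]
Finally, \eqref{eq:local} implies $0\le\val_{G,P}(S)\le\vol_G(S)\le w(S)$. Hence
\begin{align*}
\left|\frac{|E|}{|E_t|}\val_{G_t,P}(S)-\val_{G,P}(S)\right|
&=\frac1\rho\left|2^t\val_{G_t,P}(S)-\rho\val_{G,P}(S)\right|\\
&\le\frac53(\delta+2\delta)\,w(S)=\eps\,w(S).\qedhere
\end{align*}
\end{proof}

\begin{remark}
\label{rem:conventions}
An undirected hypergraph with a symmetric predicate is covered by ordering each
hyperedge arbitrarily. If a hyperedge may repeat a vertex, with degrees counting
occurrences, replace each $(v_0,\ldots,v_{k-1})$ by
$((v_0,0),\ldots,(v_{k-1},k-1))$ on the vertex set $V\times[k]$, and give $(v,i)$
the value of $v$. This is the $k$-partite cover used in~\cite{PZ}. It multiplies
$|\zs_a|$ by $k$, divides the average degree by $k$, and preserves values and the
volume of $\zs_a$. So Theorem~\ref{thm:main} holds with $n$ in place of $n/k$. If
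degrees count each hyperedge only once, use $\eps/k$ in place of $\eps$.
\end{remark}

\begin{remark}
It is noted in~\cite{PZ} that $\zs_a$ may be replaced by its complement
in~\eqref{eq:sparsifier} whenever that gives a smaller bound. Here this follows by
adding the predicate $P(1-x_0,\ldots,1-x_{k-1})$ to $\cP$.
\end{remark}

\begin{remark}
\label{rem:cuts}
If one takes the theorem for cuts as given, the reduction in~\cite{PZ} can also be
cut to a few lines. That theorem~\cite[Theorem~1.3]{BST19} finds, in randomised
polynomial time, a sparsifier with error $\delta$ and
$O\left(\frac nk\delta^{-2}\log\frac k\delta\right)$ hyperedges for the predicate
``not all arguments are equal''.

Apply it to the $(k+1)$-uniform hypergraph obtained from the cover in
Remark~\ref{rem:conventions} by adding one new vertex to all hyperedges. This
hypergraph has average degree at most $2d_G/k$. For $T\subseteq[k]$, the set
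$\zs_a\times T$ has size at most $k|\zs_a|$ and volume at most $\vol_G(\zs_a)$. It
cuts the hyperedge coming from $(v_0,\ldots,v_{k-1})$ exactly when
$\prod_{i\in T}a(v_i)=0$. So the corresponding subhypergraph of $G$ sparsifies
every monomial $\prod_{i\in T}x_i$ with error $2\delta$. By M\"obius inversion, $P$
is a linear combination of these monomials, with the coefficient of $T$ at most
$2^{|T|}$ in absolute value. Thus $\delta=\eps/(2\cdot3^k)$ suffices. This route
keeps the algorithm, but loses a factor exponential in $k$.
\end{remark}

\section{Sparsification of Non-Boolean Predicates}
\label{sec:non-Boolean}

For a domain $[q]$ with $q\ge2$, the error may depend on all value classes of the
assignment except the last.

\begin{definition}[\cite{PZ}]
Let $P:[q]^k\to\{0,1\}$. A subhypergraph $G_\eps=(V,E_\eps)$ of $G$ with
$E_\eps\neq\emptyset$ is an \emph{all-but-one $P$-sparsifier with error $\eps$} if
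every $a:V\to[q]$, with classes $S_i=a^{-1}(i)$, satisfies
\[\left|\frac{|E|}{|E_\eps|}\val_{G_\eps,P}(a)-\val_{G,P}(a)\right|
\le\eps\left(d_G\max_{i\le q-2}|S_i|+\max_{i\le q-2}\vol_G(S_i)\right).\]
\end{definition}

\begin{theorem}
\label{thm:non-Boolean}
Let $G$ be a $k$-uniform hypergraph on $n$ vertices, let $P:[q]^k\to\{0,1\}$, and
let $0<\eps\le1$. Then $G$ has an all-but-one $P$-sparsifier with error $\eps$ and
$O\left(\frac nkq^2\eps^{-2}\log\frac{kq}\eps\right)$ hyperedges. The hidden
constant is absolute.
\end{theorem}

\begin{proof}
Replace each vertex $v$, in $V$ and in every hyperedge, by the block
$(v,0),\ldots,(v,q-2)$. The resulting hypergraph $G'$ is $k(q-1)$-uniform and has
$n(q-1)$ vertices. Each $(v,i)$ has the same degree as $v$, so $d_{G'}=d_G$.

Encode $j\in[q]$ by the block of $q-1$ bits whose $i$-th bit is $0$ exactly when
$i=j$. Let $P'$ be the Boolean predicate that decodes $k$ blocks and applies $P$,
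and is $0$ if some block is not an encoding. An assignment $a$ of $G$ is encoded
by an assignment $a'$ of $G'$, and corresponding hyperedges take the same value
under $P$ and $P'$. Moreover, $\zs_{a'}=\bigcup_{i\le q-2}S_i\times\{i\}$, so
\[d_{G'}|\zs_{a'}|+\vol_{G'}(\zs_{a'})
=\sum_{i\le q-2}\bigl(d_G|S_i|+\vol_G(S_i)\bigr).\]
The sum has $q-1$ terms. Apply Theorem~\ref{thm:main} to $G'$ and $\{P'\}$ with
error $\eps/(q-1)$, and keep the corresponding hyperedges of $G$.
\end{proof}

\end{document}
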